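\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Positivity for Boolean Segre powers]{Schur positivity and Segre powers of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Sundaram described the homology of Segre powers of the Boolean lattice using the homomorphism $\Phi_t$ that sends $h_n$ to $h_n(X^1)\cdots h_n(X^t)$. We determine all skew shapes $D$ for which $\Phi_t(s_D)$ is the characteristic of a true $\sym_n^{\times t}$-module. For $t\ge2$ they are the shapes containing no rectangle with three rows and two columns. Sufficiency is due to Angarone, Kim, Oh and Soskin; we prove necessity by computing explicit negative multiplicities. In the positive case we give a tableau rule and construct the module. We also prove the three conjectures of Li and Sundaram on the diagonal action, prove Sokal's monomial positivity conjecture for minors of order three, and disprove its extension to distinct shapes.
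\end{abstract}

\maketitle

\section{Introduction}

Let $B_n^{(t)}$ be the poset of $t$-tuples of subsets of $[n]=\{1,\ldots,n\}$ having a common cardinality, ordered componentwise. It is the $t$-fold \emph{Segre power} of the Boolean lattice, in the sense of Bj\"orner and Welker \cite{BW}, and it carries an action of the product $\sym_n^{\times t}$ of $t$ symmetric groups.

Li and Sundaram \cite{LS} studied this action through the ring homomorphism
\[\Phi_t:\Lambda\longrightarrow\Lambda(X^1)\otimes\cdots\otimes\Lambda(X^t),\qquad \Phi_t(h_n)=h_n(X^1)\cdots h_n(X^t),\]
where $\Lambda$ is the ring of symmetric functions. They showed that $\Phi_t(e_n)$ is the characteristic of the top homology of $B_n^{(t)}$, and that the images of the ribbon Schur functions give the rank-selected homology. Their decomposition theorem \cite[Theorem~4.13]{LS} writes each multiplicity in $\Phi_t(s_\lambda)$ as an alternating sum of products of Kostka numbers. It leaves open when these sums are all nonnegative. They proved nonnegativity for shapes with two rows and for ribbons, and found that it fails for $\lambda=(3,2,2)$ and $\lambda=(2,2,2,1)$. Failure for $(2,2,2)$ was observed by Sam and VandeBogert \cite{SV}, and by Sokal (see \cite[Section~4]{KO}).

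Cancellation-free decompositions for ribbons appear in work of VandeBogert \cite{V} and of Kim and Oh \cite{KO}. The strongest positive result is that of Angarone, Kim, Oh and Soskin \cite[Theorem~1.3]{AKOS}. It implies that $\Phi_t(s_D)$ is Schur positive whenever the skew shape $D$ contains no $3\times2$ rectangle, that is, no block of three rows and two columns. To our knowledge, failure of positivity was known only for particular shapes. We prove that it fails for every shape not covered by their theorem.

A weaker form of positivity is expected after twisting by the sign character. Sokal conjectured that every minor of the matrix $(e_{j-i}(X)e_{j-i}(Y))_{i,j\ge0}$ has nonnegative coefficients as a series in $X$ and $Y$; see \cite[Conjecture~1.1]{AKOS}. A proof was announced in the preprint \cite{KO}, but the later paper \cite{AKOS} lists the conjecture as open, and establishes it for the minors indexed by shapes with no $3\times2$ rectangle.

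Section~\ref{sec:prelim} sets up a filtration of $\Lambda$ by numbers of rectangles. We use it in Section~\ref{sec:neg} to isolate negative multiplicities. Section~\ref{sec:pos} treats the remaining shapes and the diagonal action of $\sym_n$, and Section~\ref{sec:mon} treats monomial positivity. Our main results are these.
\begin{enumerate}
\item Theorem~\ref{thm:main} states that for every $t\ge2$ and every skew shape $D$, the function $\Phi_t(s_D)$ is the characteristic of a true module \emph{if and only if} $D$ contains no $3\times2$ rectangle. Theorem~\ref{thm:neg} computes negative multiplicities for all other shapes.
\item Theorem~\ref{thm:LR} and Proposition~\ref{prop:module} give a tableau rule for the multiplicities, and an explicit module, in every positive case. Corollary~\ref{cor:diag} deduces the three conjectures of \cite{LS}.
\item Theorem~\ref{thm:sokal} proves Sokal's conjecture for all minors of order at most three, with any number of sets of variables. We do not settle the conjecture for larger minors.
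\item Proposition~\ref{prop:counter} disproves the extension of Sokal's conjecture to distinct shapes proposed in \cite[Conjecture~1.2]{AKOS}.
\end{enumerate}
Modules are over $\bQ$, and homology means reduced homology of the proper part. Results of \cite{LS} are numbered as in the arXiv version.

\section{Skew shapes and rectangles}\label{sec:prelim}

Our notation for symmetric functions follows \cite[Chapter~I]{Mac}. In particular $h_m=e_m=0$ for $m<0$. For an integer sequence $\xi$ we write $h_\xi=\prod_ih_{\xi_i}$, $e_\xi=\prod_ie_{\xi_i}$ and $K_{\pi,\xi}=\langle s_\pi,h_\xi\rangle$. We put $x_+=\max(x,0)$.

The \emph{product Frobenius characteristic} of \cite{LS} sends the irreducible $\sym_n^{\times t}$-module indexed by the partitions $(\pi^1,\ldots,\pi^t)$ to $\prod_js_{\pi^j}(X^j)$. Thus a virtual module is a true module exactly when its characteristic is \emph{Schur positive}, meaning that its coefficients in this basis are nonnegative.

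Let $D=\lambda/\mu$ be a skew shape with $n$ cells, where $\lambda$ has at most $\ell$ parts. The shape may be disconnected and may have empty rows. Put
\[a_i=\lambda_i-i,\qquad b_i=\mu_i-i\qquad(1\le i\le\ell).\]
The Jacobi--Trudi identity says that $s_D$ equals
\[S(a,b):=\det(h_{a_i-b_j})_{1\le i,j\le\ell}.\]
Conversely, let $a$ and $b$ be any strictly decreasing integer sequences of equal length. If $a_i<b_i$ for some $i$, then $S(a,b)=0$. Otherwise, after a common constant is added to all their terms, $a$ and $b$ come from a skew shape, which is determined up to horizontal translation. An empty determinant equals $1$.

For $\sigma\in\sym_\ell$ let $\xi(\sigma)=(a_i-b_{\sigma(i)})_{1\le i\le\ell}$. Expanding the determinant shows that the coefficient of $\prod_js_{\pi^j}(X^j)$ in $\Phi_t(s_D)$ is
\begin{equation}\label{eq:mult}
m_D(\pi^1,\ldots,\pi^t)=\sum_{\sigma\in\sym_\ell}\sgn(\sigma)\prod_{j=1}^tK_{\pi^j,\xi(\sigma)}.
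\end{equation}
For $\mu=\emptyset$ this is the formula of \cite[Theorem~4.13]{LS}.

\begin{dfn}
For $w\ge2$, let $\rho_w(D)$ be the number of $3\times w$ rectangles contained in $D$, each occupying three consecutive rows and $w$ consecutive columns. Let $\mathcal F_{w,r}$ be the linear span of the Schur functions $s_\pi$ with $\rho_w(\pi)\ge r$.
\end{dfn}

For a partition $\pi$ we have $\rho_w(\pi)=\sum_{i\ge3}(\pi_i-w+1)_+$. Adding cells cannot decrease this number, so $\mathcal F_{w,r}$ is an ideal of $\Lambda$ by Pieri's rule.

Rectangle counts were used to compare skew Schur functions by Reiner, Shaw and van Willigenburg \cite{RSW} and by McNamara \cite{McN}. The next lemma is essentially contained in \cite{McN}; we include a proof.

\begin{lem}\label{lem:min}
The least value of $\rho_w(\pi)$ among the partitions $\pi$ with $\langle s_D,s_\pi\rangle\ne0$ is $\rho_w(D)$.
\end{lem}

\begin{proof}
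Let $\Theta$ be the ring homomorphism defined on power sums by
\[\Theta(p_m)=y_1^m+y_2^m+(-1)^{m-1}(v_1^m+\cdots+v_{w-1}^m)+p_m(X).\]
By \cite[Chapter~I, (5.6) and (5.10)]{Mac},
\[\Theta(s_{\lambda/\mu})=\sum_{\mu\subseteq\kappa\subseteq\eta\subseteq\lambda}s_{\kappa/\mu}(y_1,y_2)\,s_{\eta'/\kappa'}(v_1,\ldots,v_{w-1})\,s_{\lambda/\eta}(X).\]
Every term has nonnegative coefficients. A term is nonzero exactly when $\kappa/\mu$ has at most two cells in each column and $\eta/\kappa$ has at most $w-1$ cells in each row. In that case the bottom row of any $3\times w$ rectangle of $D$ is disjoint from $\kappa$, so its last cell lies outside $\eta$. Hence $|\lambda/\eta|\ge\rho_w(D)$.

Now take $\kappa'_j=\min(\lambda'_j,\mu'_j+2)$ and $\eta_i=\min(\lambda_i,\kappa_i+w-1)$, which gives a nonzero term. If $(i,j)\in\lambda/\eta$, then $(i,j-w+1)\in\lambda/\kappa$, and so $(i-2,j-w+1)\in D$. Thus $(i,j)$ is the bottom right corner of a $3\times w$ rectangle of $D$, and $|\lambda/\eta|=\rho_w(D)$ for this term.

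It follows that $\rho_w(D)$ is the least degree in $X$ of a monomial of $\Theta(s_D)$. The same holds with any partition $\pi$ in place of $D$. There is no cancellation in $\Theta(s_D)=\sum_\pi\langle s_D,s_\pi\rangle\Theta(s_\pi)$, so the lemma follows.
\end{proof}

We shall need to know how $\rho_w$ changes on passing to a minor of the Jacobi--Trudi matrix. The following formula is suited to this purpose.

\begin{lem}\label{lem:count}
Put $k=w-2$, and for $c\in\bZ$ let
\[N(c)=|\{i:a_i\ge c+k\}|-|\{j:b_j>c\}|.\]
Then $\rho_w(D)=\sum_{c\in\bZ}(N(c)-2)_+$.
\end{lem}

\begin{proof}
The number of $3\times w$ rectangles with top row $i$ is
\[(\lambda_{i+2}-\mu_i-w+1)_+=(a_{i+2}-b_i-k+1)_+.\]
So $\rho_w(D)$ counts the pairs $(i,c)$ with $1\le i\le\ell-2$ and $b_i\le c\le a_{i+2}-k$. Since $a$ and $b$ are decreasing, for fixed $c$ these conditions say that
\[|\{j:b_j>c\}|<i\le|\{j:a_j\ge c+k\}|-2.\]
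There are $(N(c)-2)_+$ such values of $i$.
\end{proof}

\section{Negative multiplicities in $\Phi_t(s_D)$}\label{sec:neg}

Suppose that $D=\lambda/\mu$ contains a $3\times2$ rectangle. Let $w$ be the \emph{largest} integer for which $D$ contains a $3\times w$ rectangle, and put
\[k=w-2,\qquad I=\{i:\lambda_{i+2}-\mu_i=w\}=\{i:a_{i+2}-b_i=k\},\qquad r=|I|=\rho_w(D).\]
For $i\in I$, delete $a_{i+2}$ from $a$ and $b_i$ from $b$. The termwise differences of the shortened sequences are $a_i-b_{i+1}$, $a_{i+1}-b_{i+2}$, and the $a_j-b_j$ with $j<i$ or $j>i+2$. These are nonnegative, so the sequences define a skew shape $D_i$. It has $n-k$ cells. Note also that $n\ge3w$, so that $\nu=(n-w+1,w-1)$ is a partition.

\begin{thm}\label{thm:neg}
Let $t\ge2$. With the above notation, every partition $\pi\vdash n$ with $\rho_w(\pi)<r$ satisfies
\begin{equation}\label{eq:neg}
m_D\bigl(\pi,\nu,(n),\ldots,(n)\bigr)=-\sum_{i\in I}\langle h_{w-2}\,s_{D_i},\,s_\pi\rangle.
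\end{equation}
For at least one such $\pi$ this multiplicity is strictly negative.
\end{thm}

\begin{proof}
Put $\Psi=\sum_{\pi\vdash n}m_D(\pi,\nu,(n),\ldots,(n))\,s_\pi$. We compute $\Psi$ modulo the ideal $\mathcal F_{w,r}$.

Let $\xi$ be a sequence of $\ell$ nonnegative integers with sum $n$. Then $K_{(n),\xi}=1$. Moreover $\langle h_{n-j}h_j,h_\xi\rangle$ is the coefficient of $u^j$ in $h_\xi(1,u)$. Since $s_\nu=h_{n-k-1}h_{k+1}-h_{n-k}h_k$, we obtain
\[K_{\nu,\xi}=[u^{k+1}]\,(1-u)^{1-\ell}\prod_{i=1}^\ell(1-u^{\xi_i+1}).\]
Substituting in \eqref{eq:mult} gives
\[\Psi=[u^{k+1}]\,(1-u)^{1-\ell}\det\bigl(h_{a_i-b_j}-u^{a_i-b_j+1}h_{a_i-b_j}\bigr).\]

Expand this determinant of a difference of two matrices in complementary minors. The result is
\begin{equation}\label{eq:expand}
\Psi=[u^{k+1}]\,(1-u)^{1-\ell}\sum_{P,Q}\varepsilon(P,Q)\,u^{d(P,Q)}\,S(a_P,b_Q)\,S(a_{P^c},b_{Q^c}).
\end{equation}
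Here $P=\{p_1<\cdots<p_m\}$ and $Q=\{q_1<\cdots<q_m\}$ range over pairs of subsets of $[\ell]$ of equal size, $a_P$ and $b_Q$ are the corresponding subsequences, and
\[\varepsilon(P,Q)=\prod_{s=1}^m(-1)^{p_s+q_s+1},\qquad d(P,Q)=\sum_{s=1}^m(a_{p_s}-b_{q_s}+1).\]

Consider a pair $(P,Q)$ that makes a nonzero contribution to \eqref{eq:expand}. Then $d(P,Q)\le k+1$. Since both minors are nonzero, $a_{p_s}\ge b_{q_s}$ for every $s$, and $(a_{P^c},b_{Q^c})$ defines a skew shape $E$. Write $N_D$ and $N_E$ for the functions of Lemma~\ref{lem:count}. They are related by
\begin{equation}\label{eq:change}
N_E(c)-N_D(c)=|\{s:b_{q_s}>c\}|-|\{s:a_{p_s}\ge c+k\}|.
\end{equation}
As $d(P,Q)$ is a sum of positive integers and is at most $k+1$, there are only two cases.

\smallskip
\emph{Case 1: $a_{p_s}-b_{q_s}<k$ for all $s$.} This includes $P=Q=\emptyset$. Here $a_{p_s}\ge c+k$ implies $b_{q_s}>c$, so $N_E(c)\ge N_D(c)$ for every $c$. Lemma~\ref{lem:count} gives $\rho_w(E)\ge r$, and Lemma~\ref{lem:min} gives $s_E\in\mathcal F_{w,r}$. The contribution therefore lies in $\mathcal F_{w,r}$.

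\smallskip
\emph{Case 2: $P=\{p\}$, $Q=\{q\}$ and $a_p-b_q=k$.} By \eqref{eq:change}, $N_E$ agrees with $N_D$ except at $c=b_q$, where
\[N_D(b_q)=p-q+1,\qquad N_E(b_q)=p-q.\]
If $p\le q+1$, then $\rho_w(E)=r$, and the contribution again lies in $\mathcal F_{w,r}$. We cannot have $p\ge q+3$, since then $a_{q+2}-b_q>k$, contrary to the maximality of $w$. The remaining pairs have $p=q+2$, and they correspond exactly to the elements $q\in I$. For these we have $E=D_q$, $\rho_w(D_q)=r-1$, $d(P,Q)=k+1$ and $\varepsilon(P,Q)=-1$. The contribution is $-h_ks_{D_q}$.

\smallskip
We conclude that
\[\Psi\equiv-h_k\sum_{i\in I}s_{D_i}\pmod{\mathcal F_{w,r}},\]
which is \eqref{eq:neg}.

Finally, fix $i\in I$. By Lemma~\ref{lem:min}, $s_{D_i}$ contains some $s_\tau$ with $\rho_w(\tau)=r-1$. Let $\pi=(\tau_1+k,\tau_2,\tau_3,\ldots)$. Then $\rho_w(\pi)=r-1$, and $s_\pi$ occurs in $h_ks_{D_i}$ by Pieri's rule. All the inner products in \eqref{eq:neg} are nonnegative, so the multiplicity is negative for this $\pi$.
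\end{proof}

\begin{ex}
Let $D=(3,3,3,2)/(1)$. Then $w=2$ and $I=\{1,2\}$, with $D_1=(4,4,2)$ and $D_2=(4,4,4)/(2)$. Both have skew Schur function $s_{(4,4,2)}$. Hence $m_D((4,4,2),(9,1))=-2$.
\end{ex}

For straight shapes we can name a negative multiplicity in closed form.

\begin{cor}\label{cor:straight}
Let $t\ge2$, and let $\lambda\vdash n$ have $\lambda_3\ge2$. Put
\[\pi=(\lambda_1+\lambda_3-1,\ \lambda_2+1,\ \lambda_4,\ \lambda_5,\ldots),\qquad\nu=(n-\lambda_3+1,\ \lambda_3-1).\]
Then $m_\lambda(\pi,\nu,(n),\ldots,(n))=-|\{i\ge3:\lambda_i=\lambda_3\}|$.
\end{cor}

\begin{proof}
Here $w=\lambda_3$, $r=|\{i\ge3:\lambda_i=w\}|$, $I=[r]$ and $\rho_w(\pi)=r-1$. The definition of $D_i$ gives
\[D_i=\eta^i/(1^{i-1}),\qquad\eta^i=(\lambda_1+1,\ldots,\lambda_{i+1}+1,\lambda_{i+3},\lambda_{i+4},\ldots).\]
By the Pieri rules, $\langle h_{w-2}s_{D_i},s_\pi\rangle$ counts the partitions $\tau$ for which $\eta^i/\tau$ is a vertical strip of size $i-1$ and $\pi/\tau$ is a horizontal strip. Rows $3,\ldots,i+1$ have length $w+1$ in $\eta^i$ and length $w$ in $\pi$. The vertical strip must therefore occupy exactly these rows. This forces $\tau=\eta^1$, which satisfies both conditions. So each of the $r$ inner products in \eqref{eq:neg} equals $1$.
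\end{proof}

For $\lambda=(3,2,2)$ this recovers the value $m_\lambda((4,3),(6,1))=-1$ computed in \cite[Remark~4.17]{LS}. We now have the complete classification.

\begin{thm}\label{thm:main}
Let $t\ge2$, and let $D$ be a skew shape with $n$ cells. Then $\Phi_t(s_D)$ is the product Frobenius characteristic of a true $\sym_n^{\times t}$-module if and only if $D$ contains no $3\times2$ rectangle. In particular, $\Phi_t(s_\lambda)$ is Schur positive if and only if $\lambda_3\le1$.
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{thm:neg}. Sufficiency follows from \cite[Theorem~1.3]{AKOS} on applying the involution $\omega$ in each set of variables. It is also proved directly in Theorem~\ref{thm:LR} below.
\end{proof}

\section{The actions of $\sym_n^{\times t}$ and $\sym_n$ in the positive case}\label{sec:pos}

The proof of positivity in \cite{AKOS} uses Temperley--Lieb immanants, whose Schur coefficients were described combinatorially by Nguyen and Pylyavskyy \cite{NP}. For $\Phi_t(s_D)$ there is a short argument from the Littlewood--Richardson rule, which extends the ribbon formula of \cite{KO} and \cite[Theorem~1.4]{AKOS} to all the positive cases.

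\begin{dfn}
Let $D=\lambda/\mu$, and let $T$ be a semistandard tableau of partition shape with entries in $[\ell]$. For $i\in[\ell-1]$ let $\epsilon_i(T)$ be the maximum, over all $c\ge1$, of the number of entries $i+1$ minus the number of entries $i$ in columns $c,c+1,\ldots$ of $T$. Call $i$ a \emph{defect} of $T$ if $\epsilon_i(T)>\mu_i-\mu_{i+1}$, and write $\Def(T)$ for the set of defects.
\end{dfn}

We use the Littlewood--Richardson rule in the form proved in \cite{Ste}: the coefficient $\langle s_{\lambda/\mu},s_\pi\rangle$ is the number of semistandard tableaux of shape $\pi$ and content $\lambda-\mu$ that have no defect.

\begin{thm}\label{thm:LR}
Suppose that $D=\lambda/\mu$ contains no $3\times2$ rectangle. Then $m_D(\pi^1,\ldots,\pi^t)$ is the number of $t$-tuples $(T^1,\ldots,T^t)$ of semistandard tableaux with no common defect, where $T^j$ has shape $\pi^j$ and content $\lambda-\mu$.
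\end{thm}

\begin{proof}
The hypothesis says that $a_i-b_j<0$ whenever $i\ge j+2$. Hence only permutations with $\sigma(i)\ge i-1$ for all $i$ contribute to \eqref{eq:mult}. For each $J\subseteq[\ell-1]$ there is exactly one such permutation $\sigma_J$ with $\{i:\sigma_J(i+1)=i\}=J$. Its cycles are the intervals obtained by cutting $[\ell]$ after each $i\notin J$, so its sign is $(-1)^{|J|}$.

Let $U\subseteq[\ell-1]$. Form the shape $D_U$ from $D$ by moving the first $i$ rows $n+1$ steps to the right, once for each $i\in[\ell-1]\setminus U$. Its Jacobi--Trudi matrix is block triangular, with the blocks cut after each $i\notin U$, and its diagonal blocks agree with those of the matrix for $D$. Therefore
\[s_{D_U}=\sum_{J\subseteq U}(-1)^{|J|}h_{\xi(\sigma_J)}.\]
The shape $D_U$ has the same row lengths as $D$, and the defects of a tableau $T$ with respect to $D_U$ form the set $\Def(T)\cap U$. Let $T$ range over the semistandard tableaux of shape $\pi$ and content $\lambda-\mu$. The Littlewood--Richardson rule and inclusion--exclusion give
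\[\sum_{J\subseteq U}(-1)^{|J|}K_{\pi,\xi(\sigma_J)}=|\{T:\Def(T)\cap U=\emptyset\}|=\sum_{J\subseteq U}(-1)^{|J|}\,|\{T:J\subseteq\Def(T)\}|.\]
Since this holds for every $U$, we have $K_{\pi,\xi(\sigma_J)}=|\{T:J\subseteq\Def(T)\}|$ for every $J$. Now \eqref{eq:mult} becomes
\[m_D(\pi^1,\ldots,\pi^t)=\sum_{(T^1,\ldots,T^t)}\ \sum_{J\subseteq\Def(T^1)\cap\cdots\cap\Def(T^t)}(-1)^{|J|}.\]
The inner sum is $1$ if there is no common defect, and $0$ otherwise.
\end{proof}

\begin{ex}
Let $D=(2,2,1)$. There are two tableaux of shape $(3,2)$ and content $(2,2,1)$, with rows $112/23$ and $113/22$. Their defect sets are $\{1\}$ and $\{2\}$. Hence $m_D((3,2),\ldots,(3,2))=2^t-2$.
\end{ex}

To construct the module, identify $(\bQ^\ell)^{\otimes n}$ with the span of the words of length $n$ in the alphabet $[\ell]$, with $\sym_n$ permuting positions. Let $F_i$ send a word to the sum of the words obtained by changing one letter $i$ to $i+1$. Let $M$ be the span of the words of content $\lambda-\mu$, and let $M_i$ be the intersection of $M$ with the image of $F_i^{\,\mu_i-\mu_{i+1}+1}$.

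\begin{prop}\label{prop:module}
If $D$ contains no $3\times2$ rectangle, then $\Phi_t(s_D)$ is the product Frobenius characteristic of the $\sym_n^{\times t}$-module
\[M^{\otimes t}\big/\bigl(M_1^{\otimes t}+\cdots+M_{\ell-1}^{\otimes t}\bigr).\]
\end{prop}

\begin{proof}
By Schur--Weyl duality, $(\bQ^\ell)^{\otimes n}=\bigoplus_\pi S^\pi\otimes V_\pi$, where $S^\pi$ is a Specht module and $V_\pi$ is an irreducible $\mathfrak{gl}_\ell$-module. The $F_i$ act on $V_\pi$ as the Chevalley lowering operators. We use the following property of the lower global basis at $q=1$; see \cite[Theorem~7]{Kas}, and \cite{KN} for its indexing by tableaux. The module $V_\pi$ has a basis of weight vectors $v_T$, indexed by the semistandard tableaux of shape $\pi$ with entries in $[\ell]$, such that the weight of $v_T$ is the content of $T$ and $F_i^mV_\pi$ is spanned by the $v_T$ with $\epsilon_i(T)\ge m$.

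Thus $M$ is a direct sum of Specht modules indexed by the tableaux $T$ of content $\lambda-\mu$, and $M_i$ is the sum of those with $i\in\Def(T)$. The summands of $M^{\otimes t}$ that survive in the quotient are indexed by the tuples with no common defect. Now apply Theorem~\ref{thm:LR}.
\end{proof}

\subsection{The diagonal action of $\sym_n$}

Take $D=(1^n)$, so that $\Phi_t(s_D)$ is the characteristic of $\tilde H_{n-2}(B_n^{(t)})$ by \cite[Proposition~4.8]{LS}. The tableaux in Theorem~\ref{thm:LR} are then standard, and $i$ is a defect exactly when it is not a descent. For $A\subseteq[n-1]$, let $R_A$ be the $\sym_n$-module with one copy of $S^\pi$ for each standard tableau of shape $\pi$ and descent set $A$. We obtain
\begin{equation}\label{eq:ribbons}
\tilde H_{n-2}(B_n^{(t)})\cong\bigoplus_{A_1\cup\cdots\cup A_t=[n-1]}R_{A_1}\otimes\cdots\otimes R_{A_t},
\end{equation}
which is a case of the known ribbon formula \cite{AKOS,KO,V}. The next corollary settles Conjectures~4.24, 4.25 and 4.26 of \cite{LS}, in that order.

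\begin{cor}\label{cor:diag}
Let $n\ge2$ and $t\ge1$, and let $\sym_n$ act diagonally.
\begin{enumerate}
\item The coefficient of $e_n$ in the elementary expansion of the Frobenius characteristic of $\tilde H_{n-2}(B_n^{(t)})$ is $1$.
\item There is an equivariant injection $\tilde H_{n-2}(B_n^{(t)})\hookrightarrow\tilde H_{n-2}(B_n^{(t+1)})$.
\item For $t\ge2$, the module $\tilde H_{n-2}(B_n^{(t)})$ contains $(n!)^{t-2}$ copies of the regular representation. In particular every irreducible already occurs for $t=2$.
\end{enumerate}
\end{cor}

\begin{proof}
An $n$-cycle fixes no element of the proper part of $B_n^{(t)}$. The homology is concentrated in degree $n-2$ by \cite{BW}, so the Hopf trace formula shows that an $n$-cycle has trace $(-1)^{n-1}$ on it. This trace is the inner product of the characteristic with $p_n$. Since $\langle e_\gamma,p_n\rangle$ is $(-1)^{n-1}$ for $\gamma=(n)$ and is $0$ otherwise, Item (1) follows.

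The module $R_\emptyset$ is trivial, $R_{[n-1]}$ is the sign representation, and $\bigoplus_AR_A$ is the regular representation. For Item (2), take the summands with $A_{t+1}=\emptyset$ in \eqref{eq:ribbons} for $t+1$. For Item (3), take those with $A_1=[n-1]$. Their sum is the tensor product of the sign representation with $t-1$ regular representations.
\end{proof}

\section{The sign twist: monomial positivity}\label{sec:mon}

Applying $\omega$ in each set of variables turns $\Phi_t(s_D)$ into
\[\Omega_t(D):=\det\bigl(e_{a_i-b_j}(X^1)\cdots e_{a_i-b_j}(X^t)\bigr)_{1\le i,j\le\ell}.\]
Sokal's conjecture asserts that $\Omega_2(D)$ is always monomial positive. By Theorem~\ref{thm:main}, no case beyond those in \cite{AKOS} can be obtained by proving Schur positivity. We use a different method.

Fix $\ell\ge2$. In the next two results, $e_j$ denotes the elementary symmetric polynomial in $z_1,\ldots,z_\ell$. The products $e_1^{i_1}\cdots e_\ell^{i_\ell}$ with $i_1,\ldots,i_{\ell-1}\ge0$ and $i_\ell\in\bZ$ form a basis of the symmetric Laurent polynomials. Let $\mathcal E$ be the cone of their nonnegative real combinations. It is closed under multiplication, and the polynomials in it are the nonnegative combinations of the $e_\gamma$. For Laurent polynomials $F$ and $G$, define the \emph{coefficientwise product} $F\odot G$ by
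\[[z^\xi](F\odot G)=[z^\xi]F\cdot[z^\xi]G.\]

Let $y_1,\ldots,y_4$ be indeterminates, and put
\[P(z)=y_1z+y_2,\qquad Q(z)=y_3z^{-1}+y_4.\]
Call a formal power series in $y_1,\ldots,y_4$ \emph{$\mathcal E$-positive} if all its coefficients lie in $\mathcal E$. A product of $\mathcal E$-positive series is $\mathcal E$-positive.

\begin{lem}\label{lem:quadratic}
For real $\theta>0$, the product $\prod_{i=1}^\ell\bigl(1+\theta P(z_i)Q(z_i)\bigr)$ is $\mathcal E$-positive.
\end{lem}

\begin{proof}
We have $z(1+\theta P(z)Q(z))=c_0+c_1z+c_2z^2$, where
\[c_0=\theta y_2y_3,\qquad c_1=1+\theta y_1y_3+\theta y_2y_4,\qquad c_2=\theta y_1y_4.\]
The matrix
\[W=\begin{pmatrix}1+\theta y_1y_3&\theta y_2y_4\\1&\theta y_2y_4\end{pmatrix}\]
has trace $c_1$ and determinant $c_0c_2$. If $\kappa_1,\kappa_2$ are its eigenvalues, the quadratic therefore equals $c_0^{-1}(c_0+\kappa_1z)(c_0+\kappa_2z)$. Multiplying over $z=z_1,\ldots,z_\ell$ gives
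\[e_\ell\prod_{i=1}^\ell\bigl(1+\theta P(z_i)Q(z_i)\bigr)=\sum_{i=0}^\ell c_0^{\ell-i}c_2^i\,e_i^2+\sum_{0\le j<i\le\ell}c_0^{\ell-i}c_2^j\,\tr(W^{i-j})\,e_ie_j.\]
The polynomials $c_0$ and $c_2$ and the entries of $W$ all have nonnegative coefficients, so the right side is $\mathcal E$-positive. Finally, $e_\ell^{-1}\in\mathcal E$.
\end{proof}

\begin{prop}\label{prop:epos}
If all parts of the partitions $\gamma$ and $\delta$ lie in $\{1,\ell-1,\ell\}$, then $e_\gamma\odot e_\delta\in\mathcal E$. In particular, in three variables the coefficientwise product of two $e$-positive symmetric polynomials is $e$-positive.
\end{prop}

\begin{proof}
Write $\bar e_1=\sum_iz_i^{-1}=e_{\ell-1}/e_\ell$. For $j\in\bZ$ we have $(e_\ell^jF)\odot(e_\ell^jG)=e_\ell^j(F\odot G)$. After interchanging $\gamma$ and $\delta$ if necessary, it is therefore enough to treat the products
\[(e_1^{j_1}\bar e_1^{\,j_3})\odot(e_\ell^d\,e_1^{j_4}\bar e_1^{\,j_2}),\qquad d,j_1,\ldots,j_4\ge0.\]
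Fix $d$, multiply by $\prod_sy_s^{j_s}/j_s!$, and sum over $j_1,\ldots,j_4$. The resulting series is
\[\Bigl(\prod_{i=1}^\ell\exp(y_1z_i+y_3z_i^{-1})\Bigr)\odot\Bigl(\prod_{i=1}^\ell z_i^d\exp(y_4z_i+y_2z_i^{-1})\Bigr)=\prod_{i=1}^\ell f(z_i),\]
where $f$ is the corresponding coefficientwise product in one variable. We must show that this series is $\mathcal E$-positive.

In one variable, $(F\odot G)(z)$ is the constant term in $u$ of $F(zu)G(u^{-1})$. Hence
\[f(z)=[u^d]\exp\bigl(P(z)u+Q(z)u^{-1}\bigr)=P(z)^d\sum_{j\ge0}\frac{(P(z)Q(z))^j}{j!\,(j+d)!},\]
which is a form of Graf's addition formula for Bessel functions. The Bessel function $J_d$ has only real zeros, and its product expansion \cite[\S\S15.25, 15.41]{Wat} reads
\[\sum_{j\ge0}\frac{v^j}{j!\,(j+d)!}=\frac1{d!}\prod_{s\ge1}(1+\theta_sv),\qquad\theta_s>0,\quad\sum_s\theta_s<\infty.\]
Since $\prod_iP(z_i)=\sum_jy_1^jy_2^{\ell-j}e_j$, it follows that
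\[\prod_{i=1}^\ell f(z_i)=\lim_{m\to\infty}\frac1{(d!)^\ell}\Bigl(\sum_{j=0}^\ell y_1^jy_2^{\ell-j}e_j\Bigr)^d\ \prod_{s=1}^m\prod_{i=1}^\ell\bigl(1+\theta_sP(z_i)Q(z_i)\bigr).\]
Each term of this sequence is $\mathcal E$-positive by Lemma~\ref{lem:quadratic}. The coefficient of a fixed monomial in $y_1,\ldots,y_4$ converges inside a fixed finite-dimensional space of symmetric Laurent polynomials. The cone $\mathcal E$ meets this space in a closed set, so the limit is $\mathcal E$-positive.

For $\ell=3$, every nonzero $e_\gamma$ has all its parts in $\{1,2,3\}$. This gives the last assertion.
\end{proof}

\begin{thm}\label{thm:sokal}
Let $D=\lambda/\mu$, where $\lambda$ has at most $\ell$ parts.
\begin{enumerate}
\item If $\ell=3$, then $\Omega_t(D)$ is monomial positive for every $t\ge1$. Thus Sokal's conjecture holds for all minors of order at most three.
\item For every $\ell\ge2$, each monomial whose exponents all lie in $\{0,1,\ell-1,\ell\}$ has a nonnegative coefficient in $\Omega_2(D)$.
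\end{enumerate}
\end{thm}

\begin{proof}
For a polynomial $F$ in $z_1,\ldots,z_\ell$, put
\[L(F)=\sum_{\sigma\in\sym_\ell}\sgn(\sigma)\,[z^{\xi(\sigma)}]F.\]
We have $[x^\gamma]e_\xi(X)=[z^\xi]e_\gamma(z_1,\ldots,z_\ell)$, because both count the $0$--$1$ matrices with row sums $\xi$ and column sums $\gamma$. Hence the coefficient in $\Omega_t(D)$ of the monomial with exponent sequence $\gamma^j$ in $X^j$, for $1\le j\le t$, is
\[L(e_{\gamma^1}\odot\cdots\odot e_{\gamma^t}).\]
Taking $t=1$ shows that $L(e_\gamma)=[x^\gamma]s_{\lambda'/\mu'}\ge0$. So $L$ is nonnegative on $e$-positive polynomials. Item (2) now follows from Proposition~\ref{prop:epos}, and Item (1) follows by applying its last assertion $t-1$ times.
\end{proof}

Conjecture~1.2 of \cite{AKOS} predicts that monomial positivity persists when each set of variables is given its own skew shape. The case of a determinant with two shapes was also stated as \cite[Theorem~1.3]{KO}. It fails already in order three.

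\begin{prop}\label{prop:counter}
Consider the determinant of the entrywise product of the dual Jacobi--Trudi matrices indexed by $(m+1,m,m)/(1,1)$ and $(m,m,m)$:
\[\det\begin{pmatrix}
e_m(X)e_m(Y)&e_{m+1}(X)e_{m+1}(Y)&e_{m+3}(X)e_{m+2}(Y)\\
e_{m-2}(X)e_{m-1}(Y)&e_{m-1}(X)e_m(Y)&e_{m+1}(X)e_{m+1}(Y)\\
e_{m-3}(X)e_{m-2}(Y)&e_{m-2}(X)e_{m-1}(Y)&e_m(X)e_m(Y)
\end{pmatrix}.\]
For all sufficiently large $m$, the coefficient of $x_1\cdots x_{3m-1}\,y_1\cdots y_{3m}$ is negative.
\end{prop}

\begin{proof}
Let $p=(0,2,3)$, $q=(0,1,3)$ and $r=(0,1,2)$. The coefficient is
\[(3m-1)!\,(3m)!\,\det\Bigl(\frac1{(m-p_i+q_j)!\,(m-r_i+r_j)!}\Bigr)_{1\le i,j\le3}.\]
For fixed integers $c,d\ge0$, put
\[R(c,d)=\frac{(m-c)!\,(m+d)!}{m!\,(m-c+d)!}=\prod_{s=1}^d\frac{m+s}{m+s-c}=1+\frac{cd}m+O(m^{-2}).\]
Multiplying rows and columns by positive numbers turns the matrix into $\bigl(R(p_i,q_j)R(r_i,r_j)\bigr)$. All entries in its first row and first column equal $1$. Subtracting the first row from the other two shows that its determinant is
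\[\frac1{m^2}\det(p_iq_j+r_ir_j)_{2\le i,j\le3}+O(m^{-3})=\frac1{m^2}\det\begin{pmatrix}3&8\\5&13\end{pmatrix}+O(m^{-3})=-\frac1{m^2}+O(m^{-3}).\qedhere\]
\end{proof}

\section{Further questions}

Sokal's conjecture remains open for general minors of order four or more. By the proof of Theorem~\ref{thm:sokal}, it would follow for every $t$ if $e_\gamma\odot e_\delta$ were $e$-positive in any number of variables. The first case not reached by Proposition~\ref{prop:epos} is that of four variables, with a part of $\gamma$ or $\delta$ equal to $2$.

When $D$ is a ribbon, the module of Proposition~\ref{prop:module} is isomorphic to a rank-selected homology module of $B_n^{(t)}$. We do not know a comparable poset model for the other shapes with no $3\times2$ rectangle.

\end{document}
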